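\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{\large\bf Gap probabilities in the Cauchy random matrix ensemble
from the Szeg\H{o} recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Witte and Forrester showed that the gap probabilities of the $N\times N$
Cauchy unitary ensemble are governed by second order second degree ODEs
related to \mbox{Painlev\'e-VI}. A short elementary proof is given. On the
unit circle, two integrations by parts and one step of the Szeg\H{o}
recurrence yield the real part, the imaginary part and the modulus of one
complex number. The ODE for the single interval is the relation between these
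three. The proof uses no operator theory, Lax pair or special functions, no
first integral has to be found, and it holds for all $N\ge1$ and all
admissible exponents $a>-1/2$. A third integration by parts gives the
equations for the double interval, and the scaled equations follow as limits.
\end{abstract}

\section{Introduction}

The purpose of this work is to give a simple derivation of the differential
equations for the gap probabilities of two equivalent random matrix ensembles.
The Cauchy unitary ensemble (CyUE) has eigenvalue p.d.f.\ proportional to
\begin{equation}
 \prod_{j=1}^N(1+\lambda_j^2)^{-N-a}\prod_{j<k}(\lambda_j-\lambda_k)^2,
 \qquad \lambda_j\in\mathbb R,
\label{cy}
\end{equation}
which can be normalised exactly when $a>-1/2$. The substitution
$\lambda_j=\cot(\varphi_j/2)$, $z_j=e^{i\varphi_j}$, $0<\varphi_j<2\pi$, turns
it into the circular Jacobi unitary ensemble (cJUE), with p.d.f.\
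proportional to
\begin{equation}
 W=\prod_{j=1}^N w(\varphi_j)\prod_{j<k}|z_j-z_k|^2,
 \qquad w(\varphi)=|1-e^{i\varphi}|^{2a}.
\label{cj}
\end{equation}
Let $E_2(0;I)$ be the probability that the CyUE has no eigenvalue in $I$. The
central result of Witte and Forrester \cite[Proposition 4]{WF} is that
\begin{equation}
 \sigma(s)=(1+s^2)\frac{d}{ds}\log E_2(0;(s,\infty))
\label{sigma}
\end{equation}
satisfies
\begin{multline}
 (1+s^2)^2(\sigma'')^2+4(1+s^2)(\sigma')^3-8s\sigma(\sigma')^2
 +4\sigma^2(\sigma'-a^2)\\
 +8a^2s\sigma\sigma'+4\bigl[N(N+2a)-a^2s^2\bigr](\sigma')^2=0 .
\label{ode}
\end{multline}
They also found equations for $I=(-\infty,-s)\cup(s,\infty)$, and the scaled
limits of both cases.

Their proof starts from the Fredholm determinant theory of Tracy and Widom
\cite{TW} and from identities for Jacobi polynomials of imaginary argument.
These give eight coupled equations involving five auxiliary functions. Two
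integrals of the motion are then found, their constants are fixed at infinity,
and the auxiliary functions are eliminated. As noted in \cite{NNR}, the
argument as it stands needs $a>1/2$. The full range was covered in \cite{FW1}
by Okamoto's $\tau$-function theory. For the related Jacobi ensemble there are
derivations using Virasoro constraints \cite{HS}, Riemann--Hilbert problems
\cite{BD} and ladder operators \cite{CZ}. The last is elementary, but passes
through thirteen relations involving four auxiliary sequences. For $a=0$,
Haine and Vanderstichelen \cite{HV} obtain a third order equation from the KP
equation and then integrate it.

We work with the polynomials orthogonal on the arc to which the eigenvalues
are confined. The closest earlier work is the theory of semi-classical weights
on the circle of Forrester and Witte \cite{FW2,FW3}, where such polynomials
are linked to \mbox{Painlev\'e-VI} through a Lax pair and the Schlesinger
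equations. Our Propositions 1 and 2 are identities of known types. Deformation
formulae and Laguerre--Freud relations on the circle are developed in
\cite{FW2,FW3}. Equation (\ref{ibp1}) is a Virasoro constraint, found in
\cite{HV} for $a=0$, and on the line Chen and Zhang \cite{CZ} observed that
$\sigma$ is essentially the subleading coefficient of a monic orthogonal
polynomial. What appears to be new is that so few identities suffice. If $r$
is the constant term of the monic polynomial of degree $N$, and a dot denotes
the derivative in the endpoint of the arc, we find that
$(N+a)^2|r|^2=a^2-\sigma'$, and that (\ref{ode}) is the identity
\[
 (\re\bar r\dot r)^2+(\im\bar r\dot r)^2=|r|^2|\dot r|^2 .
\]

Section 2 recalls, with proofs, the classical facts about the polynomials that
are needed. The identities for a general arc are derived in Section 3. In
Section 4 they are applied to the single interval, and the proof of
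(\ref{ode}) is complete with Proposition 4; no outside result is used up to
that point. The rest of Section 4 treats the boundary condition, the
Painlev\'e form and the thermodynamic limit. Section 5 deals with the double
interval.

\section{The Circular Jacobi Weight and Polynomials on an Arc}

Throughout, $N\ge1$, $a>-1/2$, $\nu=N+a$ and $z=e^{i\varphi}$. For an arc
$J=(\alpha,\beta)$ with $0<\alpha<\beta\le2\pi$ put
\[
 Z=\int_{J^N}W\,d\varphi_1\cdots d\varphi_N,\qquad
 \ip fg=\int_J f(z)\overline{g(z)}\,w(\varphi)\,d\varphi .
\]
Up to a constant factor, $Z$ is the probability that all eigenvalues lie in
$J$.

\begin{definition}
Let $\Phi$ and $\Psi$ be the monic orthogonal polynomials of degrees $N$ and
$N-1$ for this inner product. Write $\ell$ for the coefficient of $z^{N-1}$ in
$\Phi$, and set $r=\Phi(0)$, $h=\ip\Psi\Psi$. For $\deg g<N$, let $g^*$ be the
polynomial equal to $z^{N-1}\overline{g(z)}$ on the unit circle.
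\end{definition}

The Gram determinants are positive, so these quantities depend analytically on
any endpoint lying in $(0,2\pi)$. The following lemma is classical
\cite{Sz}; it contains the Szeg\H{o} recurrence and a case of Heine's formula.

\begin{lemma}
For $g=g_0+\dots+g_{N-1}z^{N-1}$ we have
\begin{gather}
 \ip g\Psi=hg_{N-1},\qquad \ip g{\Psi^*}=hg_0 ,\label{coef}\\
\intertext{and moreover}
 \Phi=z\Psi+r\Psi^*,\qquad \ip\Phi\Phi=(1-|r|^2)h ,\label{szego}\\
 \ell=-\frac1Z\int_{J^N}(z_1+\dots+z_N)\,W .\label{heine}
\end{gather}
\end{lemma}
Proof - The first formula in (\ref{coef}) is the orthogonality of $\Psi$, and
the second follows from $\ip g{\Psi^*}=\ip\Psi{g^*}$. The polynomial
$\Phi-z\Psi-r\Psi^*$ lies in the span of $z,\dots,z^{N-1}$ and is orthogonal
to it, so it vanishes. Taking norms in $z\Psi=\Phi-r\Psi^*$ gives
$\ip\Phi\Phi$.

Let $\Delta$ be the Vandermonde product of $z_1,\dots,z_N$. Then
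$\Delta\prod_j(z-z_j)$ is antisymmetric in all $N+1$ variables, while for
$0\le k<N$ each monomial of $z^k\Delta$ has two equal exponents. The two
polynomials are therefore orthogonal on $J^{N+1}$ with the product weight.
This says that the monic polynomial $Z^{-1}\int_{J^N}\prod_j(z-z_j)W$ is
orthogonal to $z^k$, so it equals $\Phi$, and (\ref{heine}) follows.
$\square$

\section{The General Identities}

All the boundary terms that arise are values of two functions.

\begin{definition}
For $0<\varphi<2\pi$ let
\[
 b(\varphi)=\frac{w(\varphi)}{h}\,\Phi(z)\overline{\Psi(z)},\qquad
 c(\varphi)=\frac{w(\varphi)}{h}\,\Phi(z)\overline{\Psi^*(z)} .
\]
\end{definition}

The first group of identities makes no use of the form of the weight.

\begin{proposition}
We have
\begin{gather}
 |b|=|c|,\qquad \im(\bar rc)=-\im(\bar zb),\label{alg}\\
 \partial_\alpha\ell=b(\alpha),\qquad \partial_\alpha r=c(\alpha),
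 \label{def}
\end{gather}
and, if $\beta<2\pi$, also $\partial_\beta\ell=-b(\beta)$,
$\partial_\beta r=-c(\beta)$.
\end{proposition}
Proof - On the circle $|\Psi^*|=|\Psi|$, and by (\ref{szego}) the sum
$\bar zb+\bar rc=w|\Phi|^2/h$ is real. For a fixed $g$ of degree less than
$N$, differentiating $\ip\Phi g=0$ gives
$\ip{\partial_\alpha\Phi}g=w\Phi\bar g\,|_{\varphi=\alpha}$. In this formula
take $g=\Psi$ and $g=\Psi^*$, and apply (\ref{coef}) to $\partial_\alpha\Phi$,
which has degree less than $N$. At $\beta$ only the sign changes. $\square$

\medskip
The weight enters through its logarithmic derivative
$a\cot(\varphi/2)=ia(z+1)/(z-1)$.

\begin{proposition}
With the terms at $\beta$ omitted when $\beta=2\pi$,
\begin{align}
 \bigl[(e^{i\alpha}-1)\partial_\alpha+(e^{i\beta}-1)\partial_\beta\bigr]\log Z
   &=i(aN-\nu\ell),\label{ibp1}\\
 \bigl[(1-\bar z)\,b\bigr]_{\varphi=\alpha}^{\varphi=\beta}
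   &=i(a-\ell-\nu|r|^2).\label{ibp2}
\end{align}
\end{proposition}
Proof - Since $a>-1/2$, the function $(z-1)w$ is absolutely continuous on
$[\alpha,2\pi]$ and vanishes at $2\pi$. This justifies the integrations below,
and the omission.

We have $\partial_{\varphi_j}\log|z_j-z_k|^2=i(z_j+z_k)/(z_j-z_k)$. Thus in
$\sum_j(z_j-1)\partial_{\varphi_j}\log W$ each pair $j<k$ contributes
$i(z_j+z_k)$, and each weight contributes $ia(z_j+1)$. Including
$\partial_{\varphi_j}(z_j-1)=iz_j$ we obtain
\[
 \sum_j\partial_{\varphi_j}\bigl[(z_j-1)W\bigr]
 =i\Bigl(aN+\nu\sum_jz_j\Bigr)W .
\]
Integrating over $J^N$ and using (\ref{heine}) gives (\ref{ibp1}).

Next integrate the $\varphi$-derivative of $(1-\bar z)w\Phi\overline\Psi$ over
$J$. The derivative of $(1-\bar z)w$ is $i(a+(1+a)\bar z)w$, so, with a
subscript for $d/dz$,
\[
 h\bigl[(1-\bar z)b\bigr]_\alpha^\beta
 =i\ip{(z-1)\Phi_z}{\Psi}
  +i\ip{\Phi}{(a+(1+a)z)\Psi+(z^2-z)\Psi_z}.
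\]
As $(z-1)\Phi_z=N\Phi-(\ell+N)z^{N-1}+\cdots$, the first inner product is
$-(\ell+N)h$. The right entry of the second has leading term $\nu z^N$, so
that product is $\nu\ip\Phi\Phi=\nu(1-|r|^2)h$. Adding gives (\ref{ibp2}).
$\square$

\section{The Single Interval}

Put $s=\cot(\theta/2)$, $t=e^{i\theta}$ and $m=1+s^2$. Dots denote
$d/d\theta$ and primes $d/ds$. Then
\begin{equation}
 t=\frac{s+i}{s-i},\qquad t-1=\frac{2i}{s-i},\qquad
 \frac{d}{d\theta}=-\frac m2\frac{d}{ds}.
\label{chg}
\end{equation}
The interval $(s,\infty)$ is empty exactly when all angles lie in
$J=(\theta,2\pi)$, so (\ref{sigma}) reads $\sigma=-2\partial_\alpha\log Z$. We
write $b,c$ for $b(\theta),c(\theta)$; by (\ref{def}), $\dot\ell=b$ and
$\dot r=c$.

\begin{proposition}
For the arc $(\theta,2\pi)$,
\begin{align}
 \nu\ell&=aN+\frac{\sigma}{s-i},\label{s1}\\
 2\nu\,\bar t\,b&=\sigma-s\sigma'+i\sigma',\label{s2}\\
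 \nu^2|r|^2&=a^2-\sigma'.\label{s3}
\end{align}
\end{proposition}
Proof - By (\ref{chg}), equation (\ref{s1}) is (\ref{ibp1}), and (\ref{s2}) is
its $\theta$-derivative multiplied by $2\bar t$. Multiplying (\ref{ibp2}) by
$i\nu$ gives
\[
 \frac{2\nu\,\bar t\,b}{s-i}=\nu^2|r|^2+\nu\ell-a\nu .
\]
On inserting (\ref{s1}) and (\ref{s2}) the terms $\sigma/(s-i)$ cancel, which
leaves (\ref{s3}). $\square$

\begin{proposition}
For every $N\ge1$, $a>-1/2$ and $s\in\mathbb R$, the function (\ref{sigma})
satisfies (\ref{ode}), that is
\begin{equation}
 (1+s^2)^2(\sigma'')^2+4(N+a)^2(\sigma')^2
 =4(a^2-\sigma')\bigl[(\sigma-s\sigma')^2+(\sigma')^2\bigr].
\label{main}
\end{equation}
\end{proposition}
Proof - The $\theta$-derivative of (\ref{s3}) gives
$4\nu^2\re(\bar rc)=m\sigma''$. By (\ref{alg}) and (\ref{s2}),
$2\nu\im(\bar rc)=-\sigma'$. Hence
\[
 m\sigma''-2i\nu\sigma'=4\nu^2\,\bar rc .
\]
Take the squared modulus. Since $|c|=|b|$, on the right we get
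$4\,|\nu r|^2\,|2\nu\bar tb|^2$, which by (\ref{s2}) and (\ref{s3}) is the
right side of (\ref{main}). Multiplying out, with
$\nu^2-a^2=N(N+2a)$, gives (\ref{ode}). $\square$

\medskip
The boundary condition comes directly from the integral $Z$. We have
\[
 -\partial_\alpha Z=Nw(\theta)\int_{J^{N-1}}\prod_{j<N}|t-z_j|^2\,W_{N-1},
\]
where $W_{N-1}$ is (\ref{cj}) in $N-1$ variables. Replacing $J$ by the whole
circle changes this integral and $Z$ by factors $1+O(\theta^{2a+1})$. So
$\sigma=m\rho(s)(1+O(s^{-2a-1}))$ as $s\to\infty$, where $\rho$ is the
eigenvalue density of the CyUE. On the whole circle $Z$ is the Morris integral
(see \cite[Section 1.2]{FW1})
\begin{equation}
 Z_N(a)=(2\pi)^N\prod_{j=1}^N\frac{j!\,\Gamma(j+2a)}{\Gamma(j+a)^2}.
\label{morris}
\end{equation}
Thus $\sigma\sim2N\theta^{2a}Z_{N-1}(a+1)/Z_N(a)$, and with $\theta\sim2/s$
the duplication formula gives
\begin{equation}
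 \sigma(s)\underset{s\to\infty}{\sim}C_Ns^{-2a},\qquad
 C_N=\frac{\Gamma(N+2a+1)}
 {2^{2a+1}\Gamma(a+\frac12)\Gamma(a+\frac32)\Gamma(N)} .
\label{bc}
\end{equation}

\subsection{Identification of the Painlev\'e Equation}

As in \cite{WF}, put $\zeta=(1-is)/2$ and $\eta=(\sigma-a^2s)/(2i)$. Then
\[
 \eta_\zeta=\sigma'-a^2,\qquad
 \zeta(1-\zeta)\eta_{\zeta\zeta}=\tfrac i2m\sigma'',\qquad
 2\eta-(2\zeta-1)\eta_\zeta=-i(\sigma-s\sigma').
\]
Equation (\ref{main}), multiplied by $-\eta_\zeta/4$, becomes
\[
 \eta_\zeta\bigl[\zeta(1-\zeta)\eta_{\zeta\zeta}\bigr]^2
 +\eta_\zeta^2\bigl[2\eta-(2\zeta-1)\eta_\zeta\bigr]^2
 =\eta_\zeta(\eta_\zeta+a^2)^2(\eta_\zeta+\nu^2).
\]
This is the Jimbo--Miwa--Okamoto $\sigma$-form of \mbox{Painlev\'e-VI} with
parameters $(-a,0,N+a,a)$, in agreement with \cite{FW1}. The further passage
from second degree equations to the transcendents themselves belongs to the
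theory of the equations \cite{CS}. It is independent of how they are derived,
and we do not repeat it here or below.

\subsection{The Special Case $N=1$}

This case provides a check. Now $r=\ell$, so (\ref{s1}) and (\ref{s3}) give
$|a+\sigma/(s-i)|^2=a^2-\sigma'$, or $m\sigma'=-2as\sigma-\sigma^2$. This is
indeed the Riccati equation satisfied by
$\sigma=(1+s^2)^{-a}\big/\int_{-\infty}^s(1+\lambda^2)^{-1-a}d\lambda$.

\subsection{The Thermodynamic Limit}

To pass to the limit in the equations we need convergence of derivatives. For
the single interval this was established in \cite{NNR}. The following standard
argument covers both intervals.

\begin{lemma}
Let $s=\cot(x/N)$, and let $I$ be $(s,\infty)$ or
$(-\infty,-s)\cup(s,\infty)$. As $N\to\infty$, $E_2(0;I)$ converges with all
its $x$-derivatives to a positive function $E(x)$ on $x>0$.
\end{lemma}
Proof - For the weight $w$ on the whole circle, the reversed monic orthogonal
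polynomial of degree $N$ is
$\frac{(2a+1)_N}{(a+1)_N}\,{}_2F_1(-N,a;2a+1;1-z)$; see \cite{BNR}. Its
squared norm $Z_{N+1}(a)/((N+1)Z_N(a))$ tends to $2\pi$. At $z=e^{2ix/N}$ the
series tends to ${}_1F_1(a;2a+1;2ix)$, uniformly for bounded complex $x$,
because it is dominated by an exponential series. The prefactor is asymptotic
to a constant times $N^a$. By the Christoffel--Darboux formula the correlation
kernel in the variable $x$ is thus $|xy|^ak_N(x,y)$, where on each bounded
subset of $\mathbb C^2$ the $k_N$ are eventually holomorphic and converge
uniformly. Inclusion-exclusion gives
\begin{equation}
 E_2(0;I)=\sum_{n\ge0}\frac{(-x^{2a+1})^n}{n!}\int_{L^n}
 \det[k_N(xu_j,xu_k)]\prod_j|u_j|^{2a}\,du_j ,
\label{series}
\end{equation}
with $L=(0,1)$ or $(-1,1)$. By Hadamard's inequality these sums converge as
$N\to\infty$, locally uniformly in $\re x>0$, and hence so do their
derivatives. On $x>0$ the limit is analytic, non-negative and non-increasing,
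and $E(0+)=1$, so it has no zero. $\square$

\begin{proposition}
For the single interval, $\tau(x)=-x\,d\log E/dx$ satisfies
\begin{gather*}
 x^2\tau_{xx}^2-4(x\tau_x-\tau)\tau_x^2-4a^2\tau_x^2+4(x\tau_x-\tau)^2=0,\\
 \tau(x)\underset{x\to0}{\sim}
 \frac{(x/2)^{2a+1}}{\Gamma(a+\frac12)\Gamma(a+\frac32)} .
\end{gather*}
\end{proposition}
Proof - By Lemma 2, $\sigma/N\to\tau/x$ with all $x$-derivatives. Since
$d/ds=-N\sin^2(x/N)\,d/dx$, we get $\sigma'\to\tau-x\tau_x$,
$(\sigma-s\sigma')/N\to\tau_x$ and $m\sigma''/N\to x\tau_{xx}$. Now divide
(\ref{main}) by $N^2$. By (\ref{series}), $\tau\sim x^{2a+1}\lim k_N(0,0)$,
and $k_N(0,0)=C_NN^{-2a-1}$ by (\ref{bc}). $\square$

\medskip
This is the equation of \mbox{Painlev\'e-V} type in
\cite[Proposition 7]{WF}.

\section{The Double Interval}

For $s>0$ the gap $I=(-\infty,-s)\cup(s,\infty)$ corresponds to
$J=(\theta,2\pi-\theta)$, $0<\theta<\pi$. Following \cite{WF} we now put
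$\sigma=\frac12m\,d\log E_2(0;I)/ds$. By the symmetry
$\varphi\mapsto2\pi-\varphi$ the polynomials have real coefficients, the
values of $b,c$ at the upper endpoint are $\bar b,\bar c$, and
$\sigma=-2\partial_\alpha\log Z=2\partial_\beta\log Z$. Set
\[
 T=2\im c,\qquad H=\sigma+asT+T^2\cot\theta,\qquad
 U=T^2\bigl[T(T+2a)-N(N+2a)\bigr].
\]

\begin{proposition}
For the arc $(\theta,2\pi-\theta)$ we have $T=\nu r-a$, and
\begin{align}
 \dot\sigma\sin^2\theta&=T^2+aT(1+\cos\theta),\label{d1}\\
 \dot T^2&=H^2+U.\label{d2}
\end{align}
\end{proposition}
Proof - Integrating the $\varphi$-derivative of $w\Phi\overline{\Psi^*}$ over
$J$ and dividing by $i$ gives
\[
 -hT=\ip{z\Phi_z}{\Psi^*}-\ip{\Phi}{z(\Psi^*)_z}
 +a\Bigl\langle\frac{z+1}{z-1}\,\Phi,\Psi^*\Bigr\rangle .
\]
The first term is $-Nrh$, by (\ref{coef}) applied to $z\Phi_z-N\Phi$, and the
second is zero. As $|\Psi^*|^2(z+1)/(z-1)$ is odd under the symmetry, in the
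third we may replace $\Phi$ by $\Phi-(1+r)\Psi^*=z\Psi-\Psi^*$, which vanishes
at $z=1$. The left entry is then a monic polynomial $g$ of degree $N$ with
$g(0)=1$, and $\ip g{\Psi^*}=\ip{g-\Phi}{\Psi^*}=(1-r)h$. Thus $T=\nu r-a$.

By (\ref{alg}), $2\nu\bar tb=X-iT(T+a)$ for some real $X$. Equation
(\ref{ibp1}) reads $\nu\ell=aN+\sigma\sin\theta$, and (\ref{ibp2}) reads
$\im[(t-1)\,2\nu\bar tb]=\nu^2r^2+\nu\ell-a\nu$, that is
\[
 X\sin\theta+(1-\cos\theta)T(T+a)=T(T+2a)+\sigma\sin\theta .
\]
Since $s=(1+\cos\theta)/\sin\theta$, this says $X=H$. By Proposition 1,
$\dot\ell=2\re b$ and $\dot r=2\re c$. The first of these is
\[
 \dot\sigma\sin\theta+\sigma\cos\theta=H\cos\theta+T(T+a)\sin\theta,
\]
which reduces to (\ref{d1}). The second gives $2\nu c=\dot T+i\nu T$, and then
$|c|=|b|$ is (\ref{d2}). $\square$

\medskip
The results of \cite{WF} involve $R_0=(-1)^{N-1}R(-s,s)$, where $R$ is the
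kernel of $K(1-K)^{-1}$ and $K$ is the CyUE correlation kernel acting on $I$.
The next lemma translates our notation into theirs.

\begin{lemma}
We have $T=2sR_0>0$, and $mR_0\sim\sigma\sim C_Ns^{-2a}$ as $s\to\infty$.
\end{lemma}
Proof - Let $f_1,\dots,f_N$ be a real orthonormal basis in $L^2(\mathbb R)$ of
the space of functions $(1+\lambda^2)^{-\nu/2}p(\lambda)$, $\deg p<N$, and let
$A_{jk}=\int_If_jf_k$. As $K=\sum f_j\otimes f_j$, we have
$R=\sum[(1-A)^{-1}]_{jk}f_j\otimes f_k$. Since $1-A$ is the Gram matrix on
$(-s,s)$, $R$ is the reproducing kernel of this space in $L^2(-s,s)$. In
particular the polynomial factor of $R(\lambda,s)$ is orthogonal to all
polynomials of degree less than $N-1$ for the positive weight
$(s-\lambda)(1+\lambda^2)^{-\nu}$. It therefore has $N-1$ simple zeros in
$(-s,s)$, and $R(s,s)>0$ gives $R_0>0$.

After multiplication by $|d\lambda/d\varphi|^{1/2}$ the space consists of the
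functions $w^{1/2}e^{-i(N-1)\varphi/2}g(z)$, $\deg g<N$. The
Christoffel--Darboux formula \cite{Sz} gives the reproducing kernel of these
polynomials $g$ on $J$ as
\[
 k(z,y)=\frac{\Psi^*(z)\overline{\Psi^*(y)}
              -z\bar y\,\Psi(z)\overline{\Psi(y)}}{h(1-z\bar y)} .
\]
Hence, using (\ref{szego}) with $r$ real in the last step,
\[
 \frac m2R_0=w(\theta)\,t^{1-N}k(t,\bar t)
 =\frac{w(\theta)\im\bigl[t\Psi(t)\overline{\Psi^*(t)}\bigr]}{h\sin\theta}
 =\frac{\im c}{\sin\theta}.
\]
As $\sin\theta=2s/m$, this is $T=2sR_0$. Finally $E_2(0;I)=\det(1-A)$, whose
logarithmic derivative gives $\sigma=mR(s,s)=2w(\theta)k(t,t)$. So
$mR_0/\sigma\to1$ as $t\to1$, and the derivation of (\ref{bc}) applies
unchanged. $\square$

\medskip
We now recover both equations of \cite[Proposition 11]{WF}.

\begin{proposition}
With $T=2sR_0$,
\begin{multline}
 \bigl\{sm^2R_0''+2m(1+2s^2)R_0'+T[2N(N+2a)+m]-6aT^2-4T^3\bigr\}^2\\
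 =\bigl[as-2(1-s^2)R_0\bigr]^2\bigl\{m^2(T')^2-4U\bigr\}.
\label{odeR}
\end{multline}
The function $F=as+mT/s$ satisfies $F^2=a^2s^2-2m\sigma'$, and is the positive
root if $a\ge0$. With $D=F-as$, wherever $F\ne0$,
\begin{multline}
 \Bigl\{(1-s^2)F-2as+\frac{sm}{F}\bigl[a^2s-2s\sigma'-m\sigma''\bigr]\Bigr\}^2
 -\bigl\{2m\sigma+2as^2D-sD^2\bigr\}^2\\
 =-4s^2D^2\bigl\{N(N+2a)-2s\sigma-2asD\bigr\}.
\label{odeS}
\end{multline}
\end{proposition}
Proof - By (\ref{d1}), $\dot H=(as+2T\cot\theta)\dot T$. The function $T$ is
analytic, and by Lemma 3 it is not constant. We may therefore differentiate
(\ref{d2}) and cancel $\dot T$, obtaining
\[
 2\ddot T-\frac{dU}{dT}=2(as+2T\cot\theta)H .
\]
Square this and use $4H^2=m^2(T')^2-4U$. Since
$2\ddot T=sm^2R_0''+2m(1+2s^2)R_0'+mT$ and $T\cot\theta=-(1-s^2)R_0$, the
result is (\ref{odeR}).

In the variable $s$, (\ref{d1}) reads $\sigma'=-aT-mT^2/(2s^2)$, which is the
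formula for $F^2$. The sign for $a\ge0$ follows from $T>0$. Now $T=sD/m$ and
$FF'=a^2s-2s\sigma'-m\sigma''$, so the first brace in (\ref{odeS}) is $m^2T'$.
If $B$ denotes the second, then $2mH=B+2s^3D^2/m$. Thus (\ref{d2}), multiplied
by $4m^2$, is
\[
 (m^2T')^2-B^2
 =4s^2D^2\Bigl[\frac{sB+s^2D^2+2asD}{m}-N(N+2a)\Bigr].
\]
The fraction equals $2s\sigma+2asD$, which gives (\ref{odeS}). $\square$

\subsection{The Thermodynamic Limit}

The same two first order equations give \cite[Proposition 16]{WF}.

\begin{proposition}
Let $a\ge0$, $u=2x$ and $y(u)=u\,d\log E/du$, where $E$ is the limit in
Lemma 2 for the double interval. With $G=\sqrt{a^2+y-uy_u}$,
\[
 (uy_{uu})^2=4G^2\bigl\{y_u^2-(G-a)^2\bigr\},\qquad
 y\underset{u\to0}{\sim}
 -\frac{2(u/4)^{2a+1}}{\Gamma(a+\frac12)\Gamma(a+\frac32)} .
\]
\end{proposition}
Proof - Here $\theta=u/N$, and $-\theta\sigma\to y$ with all $u$-derivatives.
Put $G_N=T+a\cos^2(\theta/2)>0$. By (\ref{d1}),
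$G_N^2=a^2\cos^4(\theta/2)+\dot\sigma\sin^2\theta$, which tends to
$a^2+y-uy_u$ with all $u$-derivatives. Hence $T\to G-a$,
$2G_N\dot T/N\to-uy_{uu}$, $H/N\to-y_u$ and $U/N^2\to-(G-a)^2$. Multiply
(\ref{d2}) by $4G_N^2/N^2$ and let $N\to\infty$. The boundary condition
follows from (\ref{series}) as in Proposition 5. $\square$

\section{Conclusions}

The differential equations of \cite{WF} for the single and double interval gap
probabilities, finite and scaled, have been obtained from two coefficients of
one polynomial orthogonal on an arc. For both intervals the second degree
equation comes from $|b|=|c|$, that is, from the fact that a polynomial and
its reversal have the same modulus on the unit circle.

Working on the circle has two advantages over working on the line. All moments
exist, so the whole range $a>-1/2$ is treated at once, including the case
$a=0$ of Haar distributed unitary matrices. Also, relations such as
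(\ref{s1}) and (\ref{s3}), which take the place of the integrals of the motion
in \cite{WF}, arrive with their constants already determined. The behaviour at
infinity is therefore needed only to state the boundary condition, and plays
no part in the proof of (\ref{ode}).

\end{document}
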